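\documentclass[prb,aps,onecolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Study of the largest attainable size of electron-hole plasma
clusters in CuCl under arbitrary excitation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The master equation of electron-hole cluster formation, including
recombination and evaporation, is analyzed for an excitation of
arbitrary shape, length and strength. We prove an explicit upper bound
on the average number of pairs per cluster (ANPC) and show that it is
asymptotically attained. The largest possible ANPC grows as
$K(a\tau P)^{3/5}$ with $K=0.2142\ldots$, where $a$ is the capture
coefficient, $\tau$ the pair lifetime and $P$ the pair density. For
CuCl at 4.2~K, where Jiang {\em et al.} [Chin. Phys. Lett. {\bf 20},
1833 (2003)] computed an ANPC of 5.2 for a Gaussian pulse, the optimum
over all excitations with $P$ up to the liquid density lies between 22
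and 99. Fewer than one cluster in $10^{10}$ then contains $10^4$ pairs
or more.
\end{abstract}
\pacs{71.35.Ee, 71.35.Lk}
\maketitle

A cold and dense exciton gas can lower its energy by condensing into
electron-hole droplets (EHDs).\cite{jk} Because the pairs recombine, the
size of the droplets is decided by kinetics. In Ge and Si the pairs live
long enough for very large droplets to form, with about $10^6$ pairs in
Ge, and a master equation for the cluster sizes accounts well for their
growth.\cite{silver,koch} When recombination is faster than evaporation,
the character of the transition changes and the clusters are
small.\cite{second}

Direct-gap semiconductors, with lifetimes near 1~ns, are in the second
situation. Nucleation theory gives about 20 pairs per cluster in
CdS,\cite{cds} and Haug and Abraham obtained an average number of pairs
per cluster (ANPC) near 2 for GaAs under picosecond pulses.\cite{ha}
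After Nagai {\em et al.} had observed EHD-like behavior in
CuCl,\cite{nagai} Jiang {\em et al.} integrated the Haug-Abraham
equations for the pulse of that experiment.\cite{jiang} They found an
ANPC of 5.2, which only doubled for a ten times stronger pulse. A later
calculation for diamond at 12~K also gave a small ANPC that depends
weakly on the intensity.\cite{diamond}

Such calculations treat one pulse at a time. They do not tell whether a
differently shaped excitation could grow real droplets. Analytic studies
of related equations concern the long-time behavior for a constant or
power-law supply of monomers,\cite{bk,wattis} most recently in a
continuum model whose clusters also lose monomers
irreversibly.\cite{loin} Optimal protocols are known for continuum
models of batch crystallization.\cite{control} From
Refs.~\onlinecite{bk,control} we borrow the idea of using the
accumulated growth in place of time. In this paper we bound the ANPC and
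the tail of the size distribution for all excitations at once, in the
full discrete equations, where clusters fluctuate, shrink and disappear.
We also show that the exponent and the prefactor of the bound on the
ANPC are exact. No simulation is used, and all numbers obtained below
are evaluations of explicit formulas.

Let $f_n(t)$ be the concentration of clusters with $n$ pairs. For
$n\ge2$ the master equation reads\cite{ha,jiang}
\begin{gather}
\partial_t f_n=j_{n-1}-j_n,\qquad
j_n=a n^{2/3}f_1f_n-\Big(e_{n+1}+\frac{n+1}{\tau}\Big)f_{n+1},
\label{master}\\
e_n=\gamma\Big(\frac{m^\ast kT}{2\pi\hbar^2}\Big)^{3/2}a(n-1)^{2/3}
\exp\Big(-\frac{\phi}{kT}+\zeta n^{-1/3}\Big).\label{evap}
\end{gather}
Here $a=4\pi r_0^2v_0$, $v_0=(kT/2\pi m^\ast)^{1/2}$, and
$r_0=(3/4\pi\rho_0)^{1/3}$ with $\rho_0$ the liquid density. In the
evaporation rate $e_n$, $\gamma$ is the exciton degeneracy, $\phi$ the
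binding energy of the liquid, and $\zeta$ the surface correction in
units of $kT$. We assume $\zeta\ge2^{4/3}$. The excitons have lifetime
$\tau_1$ and are generated at the rate $G(t)$:
\begin{equation}
\partial_t f_1=G-\frac{f_1}{\tau_1}-\sum_{n\ge2}\frac{nf_n}{\tau}
-2j_1-\sum_{n\ge2}j_n .\label{exciton}
\end{equation}
This is the form given in Ref.~\onlinecite{diamond}. The factor $n$,
which the balance of pairs requires, is not printed in
Ref.~\onlinecite{jiang}, but our upper bounds do not use
Eq.~(\ref{exciton}). By an excitation we mean any $G(t)\ge0$ together
with any $f_1(0)\ge0$, which represents an instantaneous first pulse. We
take $f_n(0)=0$ for $n\ge2$ and consider nonnegative continuous
solutions whose pair density $P=\sum_{n\ge1}nf_n$ is bounded on finite
time intervals. The ANPC is $\langle n\rangle=P/\sum_{n\ge1}f_n$.

From here on time is measured in units of $\tau$. With $x_n=a\tau f_n$,
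$u=x_1$, $\epsilon_n=\tau e_n$ and $\ell_n=n+\epsilon_n$, the equations
become
\begin{gather}
\dot x_n=u\big[(n-1)^{2/3}x_{n-1}-n^{2/3}x_n\big]
+\ell_{n+1}x_{n+1}-\ell_nx_n\qquad(n\ge2),\label{x}\\
a\tau^2G=\dot u+\frac{\tau}{\tau_1}u+2u^2
+\sum_{n\ge2}(un^{2/3}-\epsilon_n)x_n-\ell_2x_2 .\label{G}
\end{gather}
Evaporation will enter only through the two numbers
\begin{equation}
\eta=\zeta\epsilon_2/4,\qquad \delta=2^{1/3}+\eta .
\end{equation}
Put $b_1=0$, and $b_n=n^{2/3}$, $\kappa_n=\epsilon_n/b_n$ for $n\ge2$.
Then for $n\ge2$
\begin{equation}
\kappa_{n+1}\le\kappa_n\le\eta,\qquad \ell_2\le\delta b_2,\qquad
\epsilon_n-\epsilon_{n+1}\le\eta\,(b_n-b_{n-1}).\label{hyp}
\end{equation}
Indeed, $d\ln\kappa_n/dn=2/[3n(n-1)]-\zeta n^{-4/3}/3$ lies between
$-\zeta n^{-4/3}/3$ and 0, and
$\eta=2^{-4/3}\zeta\kappa_2\ge\kappa_2$. This gives the first two
statements. It also gives
$\epsilon_n-\epsilon_{n+1}\le b_n(\kappa_n-\kappa_{n+1})
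\le\kappa_2\zeta n^{-2/3}/3\le\frac23\eta n^{-1/3}$, which implies the
third.

For CuCl at 4.2~K we use the parameters of Ref.~\onlinecite{jiang}:
$m^\ast=2.0m_0$, $\rho_0=2.0\times10^{20}$~cm$^{-3}$,
$\phi=5.12\times10^{-14}$~erg, $\gamma=1$, $\tau=\tau_1=1$~ns, and the
surface energy $\sigma=0.54$~erg\,cm$^{-2}$. That paper does not state
the coefficient of the surface correction, so we take the Gibbs-Thomson
value $\zeta=2\sigma/(\rho_0r_0kT)\approx88$. One finds
$a=3.18\times10^{-8}$~cm$^3$s$^{-1}$, $a\tau\rho_0\approx6365$ and
$\eta\approx3\times10^{-7}$. The estimates for CuCl below need only
$\eta<10^{-5}$, and so they also hold for every larger $\phi$.

The main results are the following three statements, which hold for
general material parameters. Let $t>0$ be the time of observation, and
let $\Lambda$ be any number with $0<a\tau P(t)\le\Lambda$. Define
\begin{equation}
\theta=1-e^{-2t/3},\qquad B=\int_0^1\sqrt{1-r^3}\,dr=0.8413\ldots,\qquad
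K=\tfrac25(4B^2)^{-3/5}=0.2142\ldots
\end{equation}

(i) For every excitation, with $[x]_+=\max(x,0)$,
\begin{equation}
\frac1{\langle n\rangle}\ge\min_{R>0}\Big\{\frac1{R^3}
+\frac{6}{\theta\Lambda}\big[BR-(1+\theta)\delta\big]_+^2\Big\},
\label{main}
\end{equation}
and consequently
\begin{equation}
\langle n\rangle\le\big[K^{1/3}(\theta\Lambda)^{1/5}+2\delta/B\big]^3 .
\label{closed}
\end{equation}

(ii) Let $n_{\max}(\Lambda,t)$ be the supremum of $\langle n\rangle$ at
time $t$ over all excitations with $a\tau P(t)\le\Lambda$. At fixed $t$,
$\epsilon_n$ and $\tau/\tau_1$,
\begin{equation}
\lim_{\Lambda\to\infty}
\frac{n_{\max}(\Lambda,t)}{(\theta\Lambda)^{3/5}}=K .\label{sharp}
\end{equation}
Since $\theta$ increases to 1, Eqs.~(\ref{closed}) and (\ref{sharp})
show that the supremum over all times is asymptotic to $K\Lambda^{3/5}$.

(iii) For every excitation and every $n\ge2$,
\begin{equation}
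\sum_{m\ge n}f_m\le e^{1-(n-2)/n_\ast}\sum_{m\ge2}f_m,\qquad
n_\ast=\Big[\Big(1+\sqrt{25\theta\Lambda/24}\Big)^{2/5}
+2\delta-1\Big]^3 .\label{tail}
\end{equation}

The physical reason for these bounds is that the excitons which feed the
existing clusters, at a rate proportional to $u$, also create new
clusters at the rate $u^2$. Slow feeding would avoid the new clusters,
but recombination leaves only a time of order $\tau$ for it.

To prove the statements we sort the clusters by their time of birth. For
given $u$, Eq.~(\ref{x}) is linear in $x_2,x_3,\ldots$ and has the
source $u^2$ at $n=2$. Consider a single cluster that has size 2 at time
$s$, gains a pair at the rate $ub_n$, loses one at the rate $\ell_n$,
and is removed on reaching size 1. The rates grow at most linearly in
$n$, so its mean size is bounded on finite time intervals. If $p_n(s,t)$
is the probability that it has size $n$ at time $t$, then
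\begin{equation}
x_n(t)=\int_0^t u(s)^2p_n(s,t)\,ds\qquad(n\ge2).\label{duhamel}
\end{equation}
This is the only solution, because the difference $\Delta_n$ of two
solutions obeys
$\frac{d}{dt}\sum_{n=2}^L|\Delta_n|\le\ell_{L+1}|\Delta_{L+1}|$, and the
time integral of the right side vanishes as $L\to\infty$. Let
$q(s)=\sum_{n\ge2}p_n$ be the survival probability and
$\mu(s)=\sum_{n\ge2}np_n/q$ the mean size of the survivors. Then
\begin{equation}
N\equiv\sum_{n\ge2}x_n=\int_0^tu^2q\,ds,\qquad
M\equiv\sum_{n\ge2}nx_n=\int_0^tu^2q\mu\,ds\le\Lambda .\label{NM}
\end{equation}
We measure the growth since time $s$, discounted for recombination, by
\begin{equation}
d\omega=\tfrac13u(s)e^{-(t-s)/3}ds,\qquad y(s)=\int_s^td\omega,\qquad
Y=y(0).
\end{equation}
Note that $\int\Phi(y(s))\,d\omega=\int_0^Y\Phi(y)\,dy$ for continuous
$\Phi$. Since $\int_0^te^{-2(t-s)/3}ds=3\theta/2$, the Cauchy-Schwarz
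inequality gives, for any function $g(s)$,
\begin{equation}
\int_0^tu^2g^2\,ds\ge\frac6\theta\Big(\int g\,d\omega\Big)^2 .\label{cs}
\end{equation}
We need one estimate for $q$ and one for $\mu$. Both use the comparison
principle for cooperative systems.\cite{walter} It concerns a finite
system $\dot h=\Psi(t,h)$ in which $\Psi$ is continuous, is locally
Lipschitz in $h$, and has $\Psi_n$ nondecreasing in $h_m$ for $m\ne n$.
A function with $\dot h\le\Psi$ that starts at or below a solution stays
at or below it, and likewise with the inequalities reversed.

We first estimate the survival probability. Put $z_n(t)=3\int
p_n\,d\omega$ for $n\ge2$, and $z_1=1$. For $n\ge2$ one has $z_n(0)=0$
and
\begin{equation}
\dot z_n=-\tfrac13z_n+u\big[(n-1)^{2/3}z_{n-1}-n^{2/3}z_n\big]
+\ell_{n+1}z_{n+1}-\ell_nz_n .
\end{equation}
If $n^{-2/3}$ is inserted for $z_n$, the bracket vanishes whatever $u$
is. The right side becomes
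\[
-\tfrac13n^{-2/3}+(n+1)^{1/3}-n^{1/3}+\kappa_{n+1}-\kappa_n\le0 .
\]
Apply the comparison principle to the finite system in which a cluster
is also removed on exceeding size $L$, so that $z_{L+1}=0$. Letting
$L\to\infty$ gives
\begin{equation}
z_n\le n^{-2/3}.\label{barrier}
\end{equation}
Hence $\ell_2z_2\le\delta$, and $Z=\sum_{n\ge2}z_n$ obeys
$\dot Z=-Z/3+u-\ell_2z_2\ge-Z/3+u-\delta$. Since $3\dot Y=-Y+u$, it
follows that
\begin{equation}
\int(1-q)\,d\omega=Y-Z/3\le\delta(1-e^{-t/3})\le\theta\delta .
\label{survive}
\end{equation}
Equation (\ref{barrier}) has a second consequence. Spread the weight
$z_n$ evenly over the interval $(n-1)^{1/3}<r\le n^{1/3}$, whose length
exceeds $n^{-2/3}/3$. This gives a density on $r>1$ that is at most 3
and has total weight $Z$. The integral of an increasing function
$\Phi\ge0$ is smallest when the weight lies as far to the left as
possible. Thus
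\begin{equation}
\sum_{n\ge2}\Phi(n^{1/3})z_n\ge3\int_1^W\Phi(r)\,dr,\qquad
W\equiv1+Z/3\ge1+Y-\delta .\label{pack}
\end{equation}

We next show that the surviving clusters satisfy
\begin{equation}
\mu(s)\le[y(s)+\delta]^3,\qquad
\sum_{m\ge n}p_m\le q\exp\Big(1-\frac{n-2}{[y(s)+\delta]^3}\Big).
\label{size}
\end{equation}
The difficulty is that the removal of small clusters raises the mean of
those that remain. We control this effect with the increasing failure
rate property and the hazard rate ordering of reliability
theory,\cite{barlow} and prove what is needed. Restrict the sizes to
$2\le n\le L$ by switching off the gain at $n=L$. Set
\[
S_n=\sum_{m\ge n}p_m,\qquad h_n=\ln\frac{S_n}{S_{n+1}},\qquad
F_n=e^{h_n}-1,\qquad H_n=1-e^{-h_n},
\]
where $h_n$, $F_n$ and $H_n$ are defined for $2\le n<L$, and put
$H_L=1$. For the moment let the initial distribution at time $s$ be the
one with $h_n=nA_0$, where $A_0>0$. From
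$\dot S_n=ub_{n-1}p_{n-1}-\ell_np_n$ one obtains the cooperative system
\begin{equation}
\dot h_n=u\,(b_{n-1}F_{n-1}-b_nF_n)+\ell_{n+1}H_{n+1}-\ell_nH_n
\qquad(2\le n<L),\label{hazard}
\end{equation}
in which the term with $b_1=0$ is absent. We compare it with a reference
cluster, marked by a tilde. It has the same initial distribution, but
$u$ is replaced by $\tilde u=u+\eta$ and $\ell_n$ by $n$.

The sequence $\tilde h_n$ stays strictly increasing in $n$. Otherwise
there is a first time at which some
$D_n=\tilde h_{n+1}-\tilde h_n$ vanishes. Take the largest such $n$. At
that time $\dot D_n\le0$, while
$b_{n-1}\tilde F_{n-1}\le b_{n-1}\tilde F_n$,
$\tilde F_{n+1}=\tilde F_n$ and
$\tilde H_n=\tilde H_{n+1}<\tilde H_{n+2}$. The sequence $b_n$ is
concave, including $b_1=0$. Equation (\ref{hazard}) therefore gives
\[
\dot D_n\ge\tilde u\tilde F_n(2b_n-b_{n-1}-b_{n+1})
+(n+2)(\tilde H_{n+2}-\tilde H_{n+1})>0,
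\]
which is a contradiction.

Now evaluate the right side of Eq.~(\ref{hazard}), with the true rates,
at $\tilde h$. It exceeds $d\tilde h_n/dt$ by
\[
\eta(b_n\tilde F_n-b_{n-1}\tilde F_{n-1})
+\epsilon_{n+1}\tilde H_{n+1}-\epsilon_n\tilde H_n
\ge\big[\eta(b_n-b_{n-1})-(\epsilon_n-\epsilon_{n+1})\big]\tilde H_n\ge0 .
\]
Here we used the monotonicity just shown, $\tilde F_n\ge\tilde H_n$, and
Eq.~(\ref{hyp}). By the comparison principle $h_n\ge\tilde h_n$, and so
$S_n/S_2\le\tilde S_n/\tilde S_2$. Since $\mu=1+\sum_{n\ge2}S_n/S_2$, it
suffices to bound the mean and the tail of the reference cluster.

Monotonicity gives $\tilde S_n/\tilde S_2\le e^{-(n-2)\tilde h_2}$, and
hence $\tilde H_2(\tilde\mu-1)\le1$. The survival probability
$\tilde S_2$ decreases at the rate $2\tilde p_2$. The first moment
$\sum n\tilde p_n$ changes at the rate
$\tilde u\sum_{n<L}b_n\tilde p_n-\sum n\tilde p_n-2\tilde p_2$. With
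$\tilde p_2/\tilde S_2=\tilde H_2$ and Jensen's inequality, we get
\[
\frac{d\tilde\mu}{dt}\le\tilde u\tilde\mu^{2/3}-\tilde\mu
+2\tilde H_2(\tilde\mu-1)\le\tilde u\tilde\mu^{2/3}-\tilde\mu+2 .
\]
For $r=\tilde\mu^{1/3}\ge2^{1/3}$ this implies $3\dot r\le u+\delta-r$,
so that
\[
r(t)\le y(s)+\delta+[r(s)-\delta]e^{-(t-s)/3}.
\]
For the tail, write $\tilde S_{j+2}/\tilde S_2=e^{-A}$ with
$1\le j\le L-2$. Because $\tilde h_n$ increases,
$\tilde S_{i+2}/\tilde S_2\ge e^{-iA/j}$ for $0\le i\le j$. Thus
\[
\tilde\mu\ge\sum_{i=0}^{j-1}e^{-iA/j}\ge\frac{j(1-e^{-A})}{A}
\ge\frac{j}{1+A},
\]
that is, $e^{-A}\le e^{1-j/\tilde\mu}$. Now let $A_0\to\infty$. The
initial distribution concentrates at $n=2$, and
$r(s)\to2^{1/3}\le\delta$. Then let $L\to\infty$. The probability of
reaching $L$ before time $t$ tends to zero, so the tails converge, and
Fatou's lemma applies to the mean. This proves Eq.~(\ref{size}).

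We can now prove (i). If $N=0$ then $\langle n\rangle=1$, and the choice
$R=1$ shows that Eq.~(\ref{main}) holds. Otherwise put $R=Y+\delta$ and
$w=[R^3-(y+\delta)^3]^{1/2}\le R^{3/2}$. Equations (\ref{NM}),
(\ref{size}) and (\ref{cs}), with $q\ge q^2$, give
\begin{equation}
R^3N-M=\int_0^tu^2q\,(R^3-\mu)\,ds\ge\int_0^tu^2q^2w^2ds
\ge\frac6\theta\Big(\int qw\,d\omega\Big)^2 .
\end{equation}
By Eq.~(\ref{survive}),
\begin{equation}
\int qw\,d\omega\ge\int_\delta^R\sqrt{R^3-r^3}\,dr-\theta\delta R^{3/2}
\ge R^{3/2}\big[BR-(1+\theta)\delta\big].
\end{equation}
Combine the two, divide by $R^3M$, and use $M\le\Lambda$ and
$\langle n\rangle=(u+M)/(u+N)\le M/N$. The result is Eq.~(\ref{main}).

To obtain Eq.~(\ref{closed}), take the minimizing $R$ in
Eq.~(\ref{main}) and put $R_1=R-(1+\theta)\delta/B$ and
$C=6B^2/(\theta\Lambda)$. If $R_1\le0$, then
$\langle n\rangle^{1/3}\le R\le2\delta/B$. If $R_1>0$, then
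\[
\langle n\rangle^{1/3}\le\frac{R}{(1+CR^3R_1^2)^{1/3}}
\le\Big(\frac{R_1^3}{1+CR_1^5}\Big)^{1/3}+\frac{2\delta}B .
\]
The fraction in the last parentheses is largest at $CR_1^5=3/2$, where
it equals $K(\theta\Lambda)^{3/5}$.

Statement (iii) follows from the same estimates. We have
$\sum_{n\ge2}\sqrt n\,p_n\le\sqrt{q\mu}$. Equation (\ref{pack}) with
$\Phi=r^{3/2}$ and Eq.~(\ref{cs}) with $g=\sqrt{q\mu}$ then give
\[
\tfrac65(W^{5/2}-1)\le\sum_{n\ge2}\sqrt n\,z_n
\le3\int\sqrt{q\mu}\,d\omega\le\sqrt{3\theta\Lambda/2}.
\]
Hence $(Y+\delta)^3\le(W+2\delta-1)^3\le n_\ast$. Inserting the second
part of Eq.~(\ref{size}) into Eq.~(\ref{duhamel}) proves
Eq.~(\ref{tail}).

To prove (ii) we construct excitations that approach the bound. We
prescribe $u$, obtain $x_n$ from Eq.~(\ref{duhamel}), and read off $G$
from Eq.~(\ref{G}). Take $u=\lambda\hat u$, where $\hat u$ is smooth and
strictly positive on $[0,t]$, so that $y=\lambda\hat y$. By
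Eq.~(\ref{hyp}),
\[
a\tau^2G\ge\dot u+2u^2+(u-\eta-\delta)\sum_{n\ge2}b_nx_n ,
\]
which is positive throughout $[0,t]$ for large $\lambda$. The excitation
is therefore admissible. The difference $E=(y+\delta)^3-q\mu$ is
nonnegative by Eq.~(\ref{size}). Equation (\ref{pack}) with $\Phi=r^3$
gives
\[
3\int E\,d\omega=\tfrac34\big[(Y+\delta)^4-\delta^4\big]
-\sum_{n\ge2}nz_n\le\tfrac34\big[(Y+\delta)^4-W^4\big]=O(\lambda^3).
\]
Since $u^2ds=3ue^{(t-s)/3}d\omega$, it follows that
$\int u^2E\,ds=O(\lambda^4)$. Therefore
\[
M=\lambda^5\hat M+O(\lambda^4),\qquad N\le\lambda^2\hat N,\qquad
\text{where}\quad
\hat M=\int_0^t\hat u^2\hat y^3ds,\quad \hat N=\int_0^t\hat u^2ds .
\]
Choose $\lambda^5\hat M=\chi\Lambda$ with a fixed $\chi<1$. For large
$\Lambda$ the condition $u+M\le\Lambda$ holds. Letting
$\Lambda\to\infty$ and then $\chi\to1$ gives
\begin{equation}
\liminf_{\Lambda\to\infty}\Lambda^{-3/5}n_{\max}
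\ge\hat M^{2/5}/\hat N .\label{lower}
\end{equation}
Both $\hat M$ and $\hat N$ are continuous functions of $\hat u$ in the
$L^2$ norm. So Eq.~(\ref{lower}) extends to every nonzero
square-integrable $\hat u\ge0$. We choose
\begin{equation}
\hat u(s)=\frac{2B}{\theta}\,\frac{e^{-(t-s)/3}}{\sqrt{1-\hat y(s)^3}},
\qquad
\int_0^{\hat y(s)}\sqrt{1-r^3}\,dr
=\frac B\theta\big(1-e^{-2(t-s)/3}\big).\label{optimal}
\end{equation}
Differentiating the second equation shows that this $\hat y$ is the one
that belongs to $\hat u$. It falls from 1 at $s=0$ to 0 at $s=t$, and
$\hat u^2ds=(6B/\theta)(1-\hat y^3)^{-1/2}|d\hat y|$. Integration by
parts gives $\int_0^1r^3(1-r^3)^{-1/2}dr=2B/3$, and hence
$\int_0^1(1-r^3)^{-1/2}dr=5B/3$. Thus $\hat M=4B^2/\theta$ and
$\hat N=10B^2/\theta$, and the right side of Eq.~(\ref{lower}) equals
$K\theta^{3/5}$. Together with Eq.~(\ref{closed}) this proves (ii). The
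profile (\ref{optimal}) is an initial burst that seeds the clusters,
followed by sustained feeding. A similar separation of nucleation from
growth is familiar in colloid synthesis.\cite{lamer}

We now apply the results to CuCl. The clusters cannot fill more than the
whole volume, so we take $P\le\rho_0$ and $\Lambda=6370$. The value
$\theta=1$ covers all times. Replace $B$ by 0.8413 and $2\delta$ by
2.52, which only lowers the convex function in braces in
Eq.~(\ref{main}). At $R=5.5$ this function exceeds 0.01019, and its
slope lies between 0 and $7\times10^{-5}$. It therefore exceeds 0.01012
for $R\ge4.6$, while for $R<4.6$ the term $R^{-3}$ alone does so. Also
$n_\ast<400$. Hence, for every excitation and at every time at which
$P\le\rho_0$,
\begin{equation}
\langle n\rangle<99,\qquad
\sum_{m\ge10^4}f_m\le10^{-10}\sum_{m\ge2}f_m .\label{cucl}
\end{equation}
In the same way Eq.~(\ref{main}) gives $\langle n\rangle<45$ for
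$P\le0.1\rho_0$. For the longer cluster lifetime $\tau=10$~ns considered
in Ref.~\onlinecite{jiang}, and $P\le\rho_0$, it gives
$\langle n\rangle<280$.

The Gaussian pulse of Ref.~\onlinecite{jiang} has height
$G_0=6.1\times10^{33}$~cm$^{-3}$s$^{-1}$ and width $t_r=0.2$~ps. It
injects $\sqrt\pi G_0t_r=2.16\times10^{21}$ pairs per cm$^3$, about
$11\rho_0$, and the clusters have formed by 3~ps. At that time we may
take $\theta\Lambda=138$, and Eq.~(\ref{main}) gives
$\langle n\rangle<11$ for any pulse shape with the same number of pairs.
This is consistent with the numerical value 5.2 for the Gaussian shape,
which the bound does not itself determine.

The value 5.2 is nevertheless not the limit for this material. Consider
the slow ramp $u(s)=8.7\,e^{-(6-s)/3}$, which lasts 6~ns. At each time
$t\le6$ it gives exactly $x_n=uz_n$ and $Y=u\theta/2$. It is admissible
by Eq.~(\ref{G}), because $u>\eta$ and
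$\ell_2x_2\le\delta u<\frac43u=\dot u+u$. By Eq.~(\ref{size}),
\[
a\tau P\le u\big\{1+\tfrac34[(Y+\delta)^4-\delta^4]\big\}<6200 ,
\]
so $P<\rho_0$ throughout. At $t=6$, Eq.~(\ref{survive}) gives
$\sum_{n\ge1}z_n\ge1+3\theta(4.35-\delta)>10.1$. Convexity of $n^{-2/3}$
and concavity of $n^{1/3}$ give
\[
\sum_{n=1}^{72}n^{-2/3}\le1+\int_{1.5}^{72.5}x^{-2/3}dx<10.08,\qquad
\sum_{n=1}^{72}n^{1/3}\ge\int_{0.5}^{72.5}x^{1/3}dx>226 .
\]
Then Eq.~(\ref{barrier}) yields
$\sum_{n\ge1}(72-n)z_n<72\times10.08-226<500$, and
\begin{equation}
\langle n\rangle>72-500/10.1>22 .
\end{equation}
The ramp thus gives more than four times the ANPC of the Gaussian pulse,
at less than a tenth of its pair density. The optimum for CuCl with
$P\le\rho_0$ lies between 22 and 99. The asymptotic law $K\Lambda^{3/5}$
gives 41, but we have not determined the exact optimum at this finite
$\Lambda$.

The bounds (i) and (iii) are insensitive to several details of the
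model. They hold for any exciton lifetime and any additional loss of
excitons, since $u$ was arbitrary in their proofs. They also hold if the
laser creates biexcitons directly. This replaces $u^2$ in
Eqs.~(\ref{duhamel}) and (\ref{NM}) by a larger source, which preserves
each inequality in those proofs. The bounds become weak when evaporation
is fast, $\eta\gg1$. This is the regime of a nucleation barrier, in
which large droplets do form in indirect-gap
semiconductors.\cite{silver,diamond} Like the master equation itself,
the results assume a uniform system at fixed temperature, without
impurity nuclei and without coalescence of clusters. Coalescence may
matter in a real sample as $P$ approaches $\rho_0$.

In summary, the largest ANPC that any excitation can produce grows as
$0.214(a\tau P)^{3/5}$. When evaporation is as slow as in CuCl at 4.2~K,
Eq.~(\ref{closed}) shows that an ANPC of $10^6$ requires
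$a\tau P>10^{11}$, seven orders of magnitude above the value of
$a\tau\rho_0$ in that material. Within this theory no choice of pulse
shape, pulse train or continuous pumping can grow droplets of the size
found in Ge from the exciton gas of CuCl. If the signals observed by
Nagai {\em et al.}\cite{nagai} come from a macroscopic liquid, it must
form by a process that the master equation leaves out.

\end{document}
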